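# An exact exponent inequality for ergodicity breaking in the Coulomb frustrated ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mode-coupling theory predicts that the soft-spin Coulomb frustrated ferromagnet loses ergodicity at a temperature where its statics is regular. We test this prediction against the exact Langevin dynamics of the lattice model, at arbitrary coupling and frustration. We prove that a mode-coupling singularity with critical decay $t^{-a}$ and a regular static response must satisfy $a\le d/8$ in $d$ dimensions. For $d=3$ this requires a relaxation-time exponent $\gamma\ge1.907$, whereas the mode-coupling solution has $\gamma\simeq1.85$–$1.89$. The predicted singularity therefore cannot be exact. When the transition is driven by random pinning, however weak, the inequality needs no static assumption.

## I. Introduction

A ferromagnet frustrated by a weak Coulomb repulsion is a minimal model of supercooled liquids [1] and of self-generated stripe glasses [2]. Grousson, Krakoviack, Tarjus and Viot [3] solved its Langevin dynamics in the mode-coupling approximation. They found a discontinuous loss of ergodicity with no thermodynamic singularity, and a relaxation time diverging with an exponent $\gamma\simeq1.85$–$1.89$. They expected the true dynamics to avoid this singularity, but their method could not decide the question.

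Later work on the model did not settle it. Simulations by Geissler and Reichman were well described by a Hartree theory with no transition [4]. Schmalian, Wolynes and Wu objected that the simulated temperatures were too high [5], and a dynamical mean-field theory again gives a glass transition [6].

There are also general arguments. A Ginzburg–Harris criterion [7] and field-theoretic calculations [8] indicate that fluctuations invalidate mode-coupling theory for $d<8$. These arguments are not proofs, and they rely on a mean-field estimate of a correlation length. The rigorous results known to us are of a different kind. Montanari and Semerjian bounded the relaxation time below by the point-to-set length, and suggested that its square might be the true bound [9]. Masaoka, Soejima and Watanabe proved that the dynamical exponent of local reversible dynamics at a critical point is at least 2 [10]. Chayes, Chayes, Fisher and Spencer (CCFS) proved the Harris bound $\nu\ge2/d$ for independent disorder [11]. Together these suggest $\gamma\ge4/d$, which the solution of Ref. [3] satisfies.

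Here we prove a stronger inequality, which that solution violates. The idea is to apply the Harris argument to the first departure of the correlation function from its plateau. At a distance $\delta$ from the transition, this departure occurs at a time $t\sim\delta^{-1/(2a)}$. By then a spin has probed a region of size $t^{1/2}$, and such a region cannot detect a temperature shift smaller than $t^{-d/4}$. This suggests $a\le d/8$. A proof must control an effect that is only of order $\delta^{1/2}$, in the presence of long-range forces and unbounded spins.

Section II defines the model and states the theorem. Section III bounds the correlation function by a static cavity overlap, and Sec. IV controls the temperature dependence of this overlap. Section V completes the proof. Section VI evaluates the mode-coupling exponents, and Sec. VII treats random pinning. Two technical estimates are proved in the appendices.

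## II. Model

Let $\Lambda=\{-L,\dots,L\}^d$ with $d\ge2$, and let all site fields vanish outside $\Lambda$. The lattice gradient $\nabla$ maps site fields to fields on the bonds touching $\Lambda$. The operator $\omega=\nabla^*\nabla$ satisfies $0<\omega\le4d$. The lattice version of the Hamiltonian of Ref. [3] is

$$
H(\phi)=U(\phi)+\frac Q2(\phi,\omega^{-1}\phi),\qquad U(\phi)=\frac12(\phi,\omega\phi)+\sum_xV(\phi_x),\tag{1}
$$

where $V(y)=r_0y^2/2+uy^4/4$ and $u,Q>0$. The Gibbs weight is $e^{-H}$, and $r_0$ plays the role of temperature. We denote equilibrium averages by $\langle\cdot\rangle$ and the associated $L^s$ norms by $\|\cdot\|_s$, with $\|\cdot\|=\|\cdot\|_2$.

The Langevin equation $d\phi=-\partial H\,dt+\sqrt2\,dB$ has generator $-\mathcal L$, where $\langle F\mathcal LF\rangle=\langle|\partial_\phi F|^2\rangle$. We study the equilibrium autocorrelation of the central spin, $C(t)=\langle\phi_0(t)\phi_0(0)\rangle$, through

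$$
\hat C(z)=z\int_0^\infty e^{-zt}C(t)\,dt=\Big\langle\phi_0\,\frac{z}{z+\mathcal L}\,\phi_0\Big\rangle .\tag{2}
$$

The limit $L\to\infty$ is taken first, along a sequence for which $\hat C$ converges. We write $r_0=r_c+\delta$ with $0\le\delta\le\delta_0$, and fix $c>0$ such that $V''\ge-c$ in this range. The letter $K$ denotes constants independent of $L$, $\delta$, $z$ and the length $N$ introduced below.

**Local formulation.** Following Maggs and Rossetto [12], we introduce a field $E$ on the bonds, with Hamiltonian

$$
\mathcal H(E)=\frac Q2|E|^2+U(\nabla^*E).\tag{3}
$$

Put $\phi=\nabla^*E$. Then $E=\nabla\omega^{-1}\phi+E_T$, the sum of the electrostatic field and a divergence-free part. Under $e^{-\mathcal H}$, the field $\phi$ has weight $e^{-H}$, and $E_T$ is an independent Gaussian field whose law does not depend on $\delta$. This is only a static device: the dynamics remains that of $\phi$.

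Let $|b|$ be the sup norm of the midpoint of a bond $b$. Define shells and cubes by

$$
S_n=\{b:\ 2n\le|b|<2n+2\},\qquad B_N=S_0\cup\dots\cup S_N .
$$

The Hamiltonian (3) couples only equal or adjacent shells.

**The mode-coupling scenario.** Near a discontinuous transition with plateau $f_c$, the theory predicts [13]

$$
\hat C_\delta(z)-f_c\simeq\delta^{1/2}\,\mathcal G\big(z\,\delta^{-1/(2a)}\big),\qquad 0<a<\tfrac12 .
$$

The function $\mathcal G(x)$ is proportional to $x^a$ for large $x$ and to $-x^{-b}$ for small $x$. We use only two consequences.

- **(M1)** With $f_c=\lim_{z\to0}\hat C_0(z)$, one has $\hat C_0(z)\le f_c+Kz^a$ for $0<z\le1$.
- **(M2)** For some $\kappa>0$ and all small $\delta>0$, one has $\hat C_\delta(\kappa\delta^{1/(2a)})\le f_c-\kappa\delta^{1/2}$.

**The static response.** We measure static regularity by an exponent $\theta\ge1$.

- **(S$_\theta$)** For each $s>1$ there is a constant $K_s$ such that
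$$
|\partial_\delta\langle F\rangle|\le K_sN^\theta\|F\|_s\tag{4}
$$
for all $N\ge1$, all sufficiently large $L$, all $\delta\in[0,\delta_0]$, and every fixed function $F$ of the electrostatic field in $B_N$.

Averaging over $E_T$ extends Eq. (4) to functions of $E$ in $B_N$.

We call the statics *regular* if (S$_{d/2}$) holds. This is the CCFS bound. It says that a cube is no better a thermometer than an isolated sample of the same volume with normal energy fluctuations. It is stronger than finiteness of the specific heat, because $F$ may be a many-body observable.

The Hartree measure used as static input in Ref. [3] is regular. Its covariance $\Sigma$ obeys $-K\Sigma\le\partial_\delta\Sigma\le K\Sigma$, and so does the covariance of the field in $B_N$. The $\delta$-derivative of the log-density in $B_N$ is then a sum of $O(N^d)$ independent centered terms with bounded moments. Hölder's inequality gives Eq. (4).

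**Theorem.** *Assume (M1) and (S$_\theta$). For every $\eta>0$ there is a constant $K$ such that, for all $z>0$ and $0<\delta\le\delta_0$,*

$$
\hat C_\delta(z)\ge f_c-K\delta^{-\eta}\Big[\delta^{2a/\theta}+z^{-1}\delta^{2(1+a)/\theta}\Big]-Kz .\tag{5}
$$

*If (M2) also holds, then $\theta\ge4a$. In particular, a mode-coupling singularity with regular statics has*

$$
a\le d/8 .\tag{6}
$$

## III. Cavity bounds on the correlation function

We use three standard facts about Gibbs measures on $\mathbb R^n$ [14].

1. If the Hessian of the Hamiltonian is at least $\mu>0$, then $\operatorname{Var}F\le\mu^{-1}\langle|\partial F|^2\rangle$. The centered absolute moments of each coordinate are then at most those of a Gaussian of variance $\mu^{-1}$ (Brascamp–Lieb).
2. Adding a function of oscillation $A$ to the Hamiltonian multiplies the Poincaré constant by at most $e^A$ (Holley–Stroock).
3. One has $\|\mathcal Lw\|^2\ge\langle(\partial w,H''\partial w)\rangle$ (Bochner's formula).

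The following estimate is proved in Appendix A.

**Lemma 1.** *For each finite $s$, $\|\phi_x\|_s$ is bounded uniformly in $x$, $L$ and $\delta$.*

Let $\mathcal F_n$ be the information contained in the shells $S_n,S_{n+1},\dots$. As in the usual point-to-set construction [9], define

$$
m_n=\langle\phi_0\,|\,\mathcal F_n\rangle,\qquad q(n)=\|m_n\|^2 .
$$

Thus $m_0=\phi_0$, and $m_n$ depends only on the shell $S_n$. The overlap $q(n)$ decreases with $n$, and $\|m_n-m_{n'}\|^2=q(n)-q(n')$ for $n\le n'$. For a function $g(E)$ we write $\mathcal D(g)=\langle|\partial_Eg|^2\rangle$.

**Lemma 2.** *In the infinite-volume limit, $q_0(n)\ge f_c$ for every $n$.*

*Proof.* Put $w=z(z+\mathcal L)^{-1}\phi_0$. The spectral theorem gives $\|w\|^2\le\hat C(z)$ and $\langle w\mathcal Lw\rangle\le Kz$. Since $\partial_Ew=\nabla\partial_\phi w$, it follows that $\mathcal D(w)\le Kz$.

The potential $V$ is the sum of a convex and a bounded function. By facts 1 and 2, the law of $E$ given $\mathcal F_n$ has a Poincaré constant that depends on $n$ but not on $L$ or the boundary values. Hence

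$$
\hat C(z)=\langle m_nw\rangle+\big\langle\phi_0\,(w-\langle w|\mathcal F_n\rangle)\big\rangle\le\sqrt{q(n)\hat C(z)}+K_n\sqrt z .
$$

Let $L\to\infty$ and then $z\to0$. ∎

The next lemma controls the nonlocal dynamics by the local form $\mathcal D$.

**Lemma 3.** *For every smooth function $g(E)$ and every $z>0$,*

$$
\hat C(z)\ge\|\phi_0\|^2-\|\phi_0-g\|^2-\frac{c}{Qz}\mathcal D(g)-\frac zc\|\phi_0\|^2 .\tag{7}
$$

*Proof.* Averaging $g$ over $E_T$ increases neither $\|\phi_0-g\|$ nor $\mathcal D(g)$. We may therefore assume that $g$ depends only on $\phi$. Then $\mathcal D(g)=\langle(\partial g,\omega\,\partial g)\rangle$, where $\partial=\partial_\phi$.

Put $w=(\mathcal L+c)^{-1}g$ and $J=\langle g\mathcal Lw\rangle$. Since $H''\ge Q\omega^{-1}-c$, fact 3 gives

$$
Q\langle(\partial w,\omega^{-1}\partial w)\rangle\le\|\mathcal Lw\|^2+c\langle w\mathcal Lw\rangle=J .
$$

The Cauchy–Schwarz inequality gives $J=\langle(\partial g,\partial w)\rangle\le\mathcal D(g)^{1/2}(J/Q)^{1/2}$, so $J\le\mathcal D(g)/Q$. The bounded operator $\mathcal A=c\mathcal L/(\mathcal L+c)$ thus satisfies $\langle g\mathcal Ag\rangle\le c\,\mathcal D(g)/Q$.

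Now $z/\mathcal A=z/\mathcal L+z/c$, and $x\mapsto x/(1+x)$ is subadditive. Hence

$$
\frac z{z+\mathcal A}\le\frac z{z+\mathcal L}+\frac zc .
$$

Combining this with the variational inequality

$$
\Big\langle\phi_0\frac z{z+\mathcal A}\phi_0\Big\rangle\ge2\langle\phi_0g\rangle-\|g\|^2-z^{-1}\langle g\mathcal Ag\rangle
$$

gives Eq. (7). ∎

As a trial function we take an average of $m_n$ over the cavity radius. Different radii depend on different shells, which produces a diffusive factor $N^{-2}$.

**Lemma 4.** *For $\eta>0$, $N\ge2$ and $z>0$,*

$$
\hat C(z)\ge q(2N)-\Big(\frac8N+\frac{KN^{\eta-2}}z\Big)\big[q(N)-q(2N)\big]-K\Big(z+\frac{N^{-4}}z\Big).\tag{8}
$$

*Proof.* Put $e_n=q(n)-q(n+1)$. Appendix B constructs smooth functions $\tilde m_n$ of the field in $S_{n-1}\cup S_n\cup S_{n+1}$ such that

$$
\|\tilde m_n-m_n\|^2\le e_n,\qquad \mathcal D(\tilde m_n)\le Kn^\eta e_n+Kn^{-3}.\tag{9}
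$$

Let $g$ be the arithmetic mean of $\tilde m_n$ over $N<n<2N$. Each bond enters at most three of these functions, so

$$
\mathcal D(g)\le KN^{\eta-2}[q(N)-q(2N)]+KN^{-4}.
$$

Since $\tilde m_n$ is $\mathcal F_{n-1}$-measurable,

$$
\|\phi_0-\tilde m_n\|^2=\|\phi_0\|^2-q(n-1)+\|m_{n-1}-\tilde m_n\|^2\le\|\phi_0\|^2-q(2N)+2e_{n-1}+2e_n .
$$

By convexity,

$$
\|\phi_0-g\|^2\le\|\phi_0\|^2-q(2N)+\frac8N[q(N)-q(2N)].
$$

Insert these two bounds in Eq. (7). ∎

## IV. Evolution with temperature of the cavity overlap

Applying Eq. (4) directly to $q(N)$ would give a change of order $\delta N^\theta$, which is too crude. We need the smaller bound $\delta N^{\theta-\zeta}$, where $N^{-\zeta}$ is the distance of $q(N)$ from the plateau. It follows from treating each length scale separately.

**Lemma 5.** *Assume (S$_\theta$), and suppose that $0\le q_0(N)-f_c\le KN^{-\zeta}$ for all $N$, with $0<\zeta<\theta$. Let $\eta>0$. For every power of two $N\ge2$ with $\delta N^{\theta+\eta}\le1$,*

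$$
q_\delta(N)\ge f_c-KN^{-\zeta},\qquad q_\delta(N/2)-q_\delta(N)\le KN^{-\zeta}.\tag{10}
$$

*Proof.* Work at large finite $L$. Put $N_{-1}=0$ and $N_k=2^k$ for $k\ge0$, up to $N_k=N$. At each temperature define

$$
X_k=m_{N_{k-1}}-m_{N_k},\qquad I_k=\|X_k\|^2 .
$$

The increment $X_k$ is a function of the field in $B_{N_k}$, and $\langle X_k|\mathcal F_{N_k}\rangle=0$. By Lemma 1 its moments are uniformly bounded. Interpolation between $L^2$ and $L^4$ therefore shows that, for any small $\epsilon>0$ and all $s>2$ close enough to 2,

$$
\|X_k\|_s\le KI_k^{1/2-\epsilon}.\tag{11}
$$

For a fixed observable, $\partial_\delta\langle F\rangle=\operatorname{Cov}(\Phi,F)$ with $\Phi=-\frac12\sum_x\phi_x^2$. The function $m_n$ also depends on $\delta$, but its derivative is $\mathcal F_n$-measurable and hence orthogonal to $\phi_0-m_n$. Thus

$$
\partial_\delta\|\phi_0-m_n\|^2=\operatorname{Cov}\big(\Phi,(\phi_0-m_n)^2\big).
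$$

Subtract the identities for $n=N_k$ and $n=N_{k-1}$. Using $\phi_0-m_{N_k}=\sum_{j\le k}X_j$ and the orthogonality of the increments, we obtain

$$
\partial_\delta I_k=\operatorname{Cov}(\Phi,X_k^2)+2\sum_{j<k}\langle\Phi X_jX_k\rangle .\tag{12}
$$

By Eqs. (4) and (11), the first term is at most $KN_k^\theta I_k^{1-2\epsilon}$ in absolute value.

For the other terms put $w_j=\langle\Phi X_j|\mathcal F_{N_j}\rangle$. The part of $\Phi$ that is $\mathcal F_{N_j}$-measurable does not contribute to $w_j$. The remaining part depends only on the field in $B_{N_j}$, so $w_j$ depends only on the shell $S_{N_j}$. We can therefore apply Eq. (4) to $X_jw_j$, which has zero mean. With $s>1$ close to 1,

$$
\|w_j\|^2=\operatorname{Cov}(\Phi,X_jw_j)\le KN_j^\theta\|X_jw_j\|_s\le KN_j^\theta I_j^{1/2-\epsilon}\|w_j\| .
$$

For $k>j$ the increment $X_k$ is $\mathcal F_{N_j}$-measurable, so $\langle\Phi X_jX_k\rangle=\langle w_jX_k\rangle$. Equation (12) now gives

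$$
|\partial_\delta I_k|\le K\sum_{j\le k}N_j^\theta\,(I_jI_k)^{1/2-\epsilon}.\tag{13}
$$

Let $Z(\delta)=\max\{1,\max_kN_k^\zeta I_k\}$. By hypothesis $Z(0)\le K$. Choose $\epsilon$ with $2\zeta\epsilon\le\eta$. The sum in Eq. (13) is then bounded by a geometric series, and

$$
|\partial_\delta I_k|\le KZ\,N_k^{\theta-\zeta+\eta}.
$$

It follows that $Z(\delta)\le Z(0)+KN^{\theta+\eta}\int_0^\delta Z$. Gronwall's lemma gives $Z\le K$ whenever $\delta N^{\theta+\eta}\le1$. This proves the second inequality in Eq. (10).

Finally, $q(N)=\|\phi_0\|^2-\sum_kI_k$ and $\zeta<\theta$, so $|\partial_\delta q(N)|\le KN^{\theta-\zeta+\eta}$. Integrating in $\delta$ proves the first inequality. ∎

## V. Exponent inequality at the ergodicity-breaking transition

We now prove the theorem. Throughout, $\eta>0$ is small, and we pass to a subsequence of volumes along which the overlaps converge.

First take $\delta=0$ and put $P(N)=q_0(N)-f_c$. By Lemma 2, $P(N)\ge0$ and $q_0(N)-q_0(2N)\le P(N)$. Use Eq. (8) with $z=N^{2\eta-2}$. For large $N$ the coefficient of $q_0(N)-q_0(2N)$ is at most $1/4$, so (M1) gives

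$$
P(2N)\le\tfrac14P(N)+KN^{-2a+\eta}.
$$

Since $2^{2a}<4$, induction over powers of two and the monotonicity of $P$ yield $P(N)\le KN^{-\zeta}$, with $\zeta=2a-\eta<\theta$.

Now take $\delta>0$ small, and let $N$ be the largest power of two with $\delta N^{\theta+\eta}\le1$. Insert Eq. (10) in Eq. (8), written for $N/2$. This gives

$$
\hat C_\delta(z)\ge f_c-KN^{-\zeta}\big(1+z^{-1}N^{\eta-2}\big)-Kz .
$$

After renaming $\eta$, this is Eq. (5). For $\delta$ bounded away from zero, Eq. (5) holds by enlarging $K$, because $\hat C\ge0$.

Suppose finally that $\theta<4a$, and put $z=\kappa\delta^{1/(2a)}$. The three errors in Eq. (5) have exponents

$$
\frac{2a}\theta-\eta,\qquad\frac{2(1+a)}\theta-\frac1{2a}-\eta,\qquad\frac1{2a}.
$$

For small $\eta$ each exceeds $1/2$. Hence $\hat C_\delta(z)\ge f_c-o(\delta^{1/2})$, which contradicts (M2). ∎

Two further consequences need only (M1), regular statics and $f_c>0$.

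- **Relaxation time.** If $C(\tau)\le f_c/2$, then $\hat C(z)\le f_c/2+z\tau C(0)$. Comparison with Eq. (5) shows that the relaxation-time exponent obeys $\gamma\ge4(1+a)/d$.
- **Point-to-set length.** By Eq. (10), this length grows at least as $\delta^{-2/d+\eta}$. Its mean-field value $\delta^{-1/4}$ is therefore possible only for $d\ge8$, in agreement with the heuristic criterion of Ref. [7].

## VI. Comparison with the mode-coupling solution

In mode-coupling theory one parameter $\lambda$ fixes all the exponents [13]:

$$
\lambda=\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)},\qquad\gamma=\frac1{2a}+\frac1{2b}.
$$

As $\lambda$ increases, $a$ decreases and $\gamma$ increases. For $d=3$, Eq. (6) is therefore equivalent to

$$
\lambda\ge\frac{\Gamma(5/8)^2}{\Gamma(1/4)}\simeq0.5676,\qquad\text{that is,}\qquad\gamma\ge1.907\ldots\tag{14}
$$

The whole range reported in Ref. [3] violates this bound.

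Because that range is numerical and the margin is small, we also evaluate $\lambda$ in two limits. These are leading-order asymptotic calculations within the approximation, and the theorem does not depend on them. With the transform of Eq. (2), the equations of Ref. [3] read

$$
\hat C(\mathbf k,z)=C(\mathbf k,0)-\frac1{C(\mathbf k,0)^{-1}+z+\hat D(\mathbf k,z)},\qquad D(\mathbf x,t)=6u^2C(\mathbf x,t)^3 .\tag{15}
$$

We use the Hartree input, and call $r$ the minimum of $C(\mathbf k,0)^{-1}$. Let $\psi(t)=C(t)/C(0)$ be the normalized local correlation function.

*Strong coupling.* For $u\to\infty$ the transition occurs at $r\sim u^{1/2}$. Then $C(\mathbf k,0)\simeq1/r$ on almost all of the Brillouin zone, and $D/r=v\psi^3$ with $v=6u^2/r^4$.

*Weak coupling.* For $u\ll k_m=Q^{1/4}\ll1$, the fluctuations lie in a thin shell, with $C(\mathbf k,0)\simeq[r+4(k-k_m)^2]^{-1}$. Hence

$$
C(0)\simeq\frac{k_m^2}{4\pi\sqrt r},\qquad C(\mathbf x,t)\simeq C(t)\frac{\sin k_m|\mathbf x|}{k_m|\mathbf x|}.
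$$

Since $\int d^3x\,(\sin k_m|\mathbf x|/k_m|\mathbf x|)^4=\pi^2/k_m^3$, the kernel on the shell is $D/r=v\psi^3$, now with $v=3u^2k_m^3/(32\pi r^{5/2})$.

Integrating Eq. (15) over $\mathbf k$ gives, in both limits,

$$
h(\hat\psi)=\frac zr+v\,\widehat{\psi^3},\qquad h(y)=(1-y)^{-\ell}-1,\tag{16}
$$

with $\ell=1$ at strong coupling and $\ell=2$ at weak coupling. The critical plateau $y$ solves $h(y)=vy^3$ and $h'(y)=3vy^2$. Expanding Eq. (16) to second order about it gives

$$
\lambda=\frac{6vy}{h''(y)}=\frac{2(1-y)}{(\ell+1)y}.
$$

| Limit | $y$ | $\lambda$ | $a$ | $\gamma$ |
|---|---|---|---|---|
| Strong coupling | $2/3$ | $1/2$ | 0.395 | 1.765 |
| Weak coupling | $(9-\sqrt{33})/6$ | $(1+\sqrt{33})/12\simeq0.5620$ | 0.377 | 1.895 |

The first row is the familiar result for the spherical 4-spin model. The two limits bracket the numerical values of Ref. [3], and both violate Eq. (14).

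## VII. Removal of the static assumption by random pinning

The static assumption becomes automatic if the transition is driven by random pinning, a familiar way of inducing arrest [15].

Fix $r_0$, $u$, $Q$ and any strength $\sigma>0$. Draw an equilibrium configuration $\phi^*$ and independent variables $n_x\in\{0,1\}$ with mean $p$. Add to $H$ the term

$$
\frac\sigma2\sum_xn_x(\phi_x-Y_x)^2,\qquad Y_x=\phi_x^*+\sigma^{-1/2}\xi_x,
$$

where the $\xi_x$ are independent standard Gaussians. All averages now include the pins $(n_x,n_xY_x)$. The control parameter is $p=p_c-\delta$, with $0<p_c<1$ and $\delta\le p_c/2$.

**Corollary.** *In the pinned system, (M1) and (M2) together imply $a\le d/8$, with no further assumption.*

*Proof.* By Bayes' rule, the pinned Gibbs measure is the law of $\phi^*$ given the pins. We may therefore identify the equilibrium field $\phi$ with $\phi^*$. Its marginal law is the unpinned one, so Lemma 1 still holds.

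Include the pins in every $\mathcal F_n$. The added term is on-site and convex, with bounded second derivative. The proofs of Lemmas 2–4 thus apply unchanged, with conditional measures and $\mathcal L$ taken at fixed pins.

In Lemma 5 one now has $\Phi=\sum_x(p-n_x)/[p(1-p)]$. This is measurable with respect to every $\mathcal F_n$, so all $w_j$ vanish. The function $X_k^2$ depends on only $O(N_k^d)$ of the variables $n_x$ and is independent of the others. Only those sites contribute to $\operatorname{Cov}(\Phi,X_k^2)$. Their part of $\Phi$ is a sum of independent, bounded, centered variables, whose $L^s$ norms are $O(N_k^{d/2})$ for every finite $s$. The same argument applies to $\phi_0^2$. Hölder's inequality gives Eq. (13) with $\theta=d/2$, and Sec. V is unchanged. ∎

In mode-coupling theory, weak pins add the constant $p\sigma$ to the kernel $D$, to first order in $\sigma$. Slightly above the unpinned transition, the theory therefore predicts a singularity of the form (M1)–(M2) as $p$ is varied. Its exponents tend to the unpinned ones as $\sigma\to0$. Whenever those have $a>3/8$, the corollary excludes this prediction in three dimensions.

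## VIII. Conclusion

In the exact dynamics of the lattice Coulomb frustrated ferromagnet, a mode-coupling singularity requires a static response exponent $\theta\ge4a$. The transition found in Ref. [3] combines regular statics with $a>3/8$, and these two properties are incompatible in three dimensions. For pinning-driven transitions the exclusion is unconditional. In two dimensions the bound is $a\le1/4$.

The result has limits. It is proved for equilibrium states on the lattice, and covers neither a sharp momentum cutoff nor a metastable supercooled branch. It does not exclude a singularity with $a\le d/8$. It is also asymptotic: since the violation in three dimensions is small, it leaves room for a wide temperature range in which mode-coupling laws hold approximately.

## Appendix A: Uniform moment bounds

Let $\rho$ be a centered Gaussian law of variance $c+2$, conditioned on $[-A,A]$. Put

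$$
\chi(y)=\ln\int e^{hy}\rho(dh),\qquad W=V+\chi .
$$

Then $|\chi'|\le A$ and $\chi''\ge0$. Moreover $\chi''\to c+2$ locally uniformly as $A\to\infty$. We can therefore fix $A$ so that $W''\ge1$ everywhere.

Since $e^{-V(y)}=e^{-W(y)}\int e^{hy}\rho(dh)$, the Gibbs measure is a mixture of measures with Hamiltonians

$$
\tfrac12\big(\phi,(\omega+Q\omega^{-1})\phi\big)+\sum_xW(\phi_x)-(h,\phi),\qquad|h_x|\le A .
$$

Each has Hessian at least 1, so its centered moments are bounded by fact 1. It remains to bound its mean $\bar\phi$, uniformly in $h$.

Put $\varphi=\omega^{-1}\bar\phi$ and $M=\max_x|\bar\phi_x|$. The mean force vanishes, which gives

$$
(\omega\bar\phi)_x+Q\varphi_x+u\bar\phi_x^3+O(1+|\bar\phi_x|)=0 .\tag{A1}
$$

At a positive maximum of $\varphi$ one has $\bar\phi_x=(\omega\varphi)_x\ge0$. Equation (A1) then gives $Q\varphi_x\le K(1+M)$. A negative minimum is treated in the same way, so $Q|\varphi_x|\le K(1+M)$ everywhere.

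Evaluating Eq. (A1) where $|\bar\phi_x|=M$ now gives $uM^3\le K(1+M)$. Hence $M\le K$, which proves Lemma 1.

## Appendix B: Smoothing of the cavity magnetization

We construct $\tilde m_n$ by making the conditional law of one shell log-concave with added Gaussian noise, a device also used in Ref. [16].

The Hessian $\mathcal H''=Q+\nabla(\omega+V'')\nabla^*$ is at least $-4dc$. Put $\beta=4dc+1$ and $Y=E_{S_n}+\beta^{-1/2}\xi$, where $\xi$ is an independent standard Gaussian vector. Let $\nu$ be the law of $E_{S_n}$ given $Y$ and the field on all other shells. Its Hamiltonian is

$$
\mathcal H+\frac\beta2|Y-E_{S_n}|^2 ,
$$

whose Hessian in $E_{S_n}$ is at least 1.

Define $g_n(E,\xi)=\nu(m_n)$. It depends on $E$ only through the shells $S_{n-1}$, $S_n$ and $S_{n+1}$. Since $m_{n+1}$ is a function of the conditioning variables,

$$
\|g_n-m_n\|^2=\langle\operatorname{Var}_\nu m_n\rangle\le\|m_n-m_{n+1}\|^2=e_n .\tag{B1}
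$$

At fixed $\xi$, the derivatives of $g_n$ are

$$
\partial_bg_n=\beta\operatorname{Cov}_\nu(m_n,E_b)\quad(b\in S_n),\qquad\partial_bg_n=-\operatorname{Cov}_\nu(m_n,\partial_b\mathcal H)\quad(b\in S_{n\pm1}).
$$

The derivative along a unit vector is therefore $\operatorname{Cov}_\nu(m_n,T)$, where $T$ is the corresponding combination of $\beta E_b$ and $-\partial_b\mathcal H$.

Let $R=1+\max\phi_x^2$, with the maximum over the endpoints of bonds in $S_n$. The Hessian has finite range, and its rows indexed by $S_n$ have entries bounded by $KR$. The gradient of $T$ in $E_{S_n}$ thus has norm at most $KR$. Fact 1 gives $\operatorname{Var}_\nu T\le K\nu(R^2)$, and hence

$$
|\partial_Eg_n|^2\le K\,\nu(R^2)\operatorname{Var}_\nu m_n .
$$

Split $R^2$ at the level $n^\eta$. Using Eq. (B1) and the Cauchy–Schwarz and Jensen inequalities,

$$
\langle|\partial_Eg_n|^2\rangle\le Kn^\eta e_n+K\|m_n\|_4^2\,\big\|R^2\,\mathbf 1_{R^2>n^\eta}\big\| .
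$$

The maximum in $R$ runs over $O(n^d)$ sites, and all moments are bounded by Lemma 1. The last term therefore decays faster than any power of $n$.

Finally, let $\tilde m_n$ be the average of $g_n$ over $\xi$. Jensen's inequality gives Eq. (9).
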